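\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Sharp quasimodes at the boundary of the pseudo-spectrum]{Sharp quasimodes for non-selfadjoint operators at the boundary of the pseudo-spectrum}
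\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal width of quasimodes at distance $\beta$ from a boundary point of type two of the semiclassical pseudo-spectrum, in any dimension. The width is that of the complex Airy operator, with the same exponent and prefactor, and we prove a matching resolvent bound. For Gevrey-$s$ symbols this law holds up to $\beta\sim h^{2(s-1)/(3s-1)}$. Beyond this threshold we construct quasimodes of width $\exp(-c(\beta^{1/2}/h)^{1/s})$, and we show that neither the threshold nor this width can be improved. This answers, in the Gevrey scale, a question of Arnaiz.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}
The resolvent of a non-selfadjoint semiclassical operator can be very large inside the range of its symbol. This paper measures how fast it grows when the spectral parameter crosses the boundary of that range. Let $\widehat P_h=\Op(P)$ be the Weyl quantization on $\R^d$ of $P=V+iA$, where $V,A$ are real and $A\ge0$. Let $z_0\in A^{-1}(0)$ satisfy the finite-type condition
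\begin{equation}\label{e:type}
\gamma_0:=\big\langle H_V(z_0),\partial^2A(z_0)H_V(z_0)\big\rangle=H_V^2A(z_0)>0,
\end{equation}
where $H_V=\partial_\xi V\cdot\partial_x-\partial_xV\cdot\partial_\xi$. We ask how small the \emph{width} $\|(\widehat P_h-\lambda)\psi\|$ of a normalized state $\psi$ can be, when $\lambda=V(z_0)+i\beta$ and $\beta>0$.

To fix ideas, take $d=1$, $V=-\xi$ and $A=\gamma_0x^2/2$, which is the complex Airy operator in Fourier variables. Then $-i(\widehat P_h-i\beta)=h\partial_x+A-\beta$, and its inverse has kernel $h^{-1}\mathbf 1_{x>y}\exp(h^{-1}\int_y^x(\beta-A))$. This kernel peaks when $x$ and $y$ are the two turning points, where $A=\beta$. For $\beta\gg h^{2/3}$ the best width is asymptotic to
\begin{equation}\label{e:airy}
r_h(\beta):=\frac{h^{1/2}(2\gamma_0\beta)^{1/4}}{\sqrt\pi}\exp\Big(-\frac{4\sqrt2}{3\sqrt{\gamma_0}}\,\frac{\beta^{3/2}}{h}\Big),
\end{equation}
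see \cite{BM}. For general smooth symbols, Arnaiz \cite[Thm.~1.1]{Arn} constructed quasimodes concentrating at $z_0$, of width
\begin{equation}\label{e:arnaiz}
O\big(h^{2/3}\exp(-\beta^{3/2}/C_0h)\big)
\end{equation}
for some $C_0>0$, in the range $\beta=O((h\log\frac1h)^{2/3})$. He asked which regularity is necessary and sufficient for \eqref{e:arnaiz} to persist for larger $\beta\to0$.

The following heuristic suggests the answer. A Fourier mode $e^{i\zeta\cdot z}$ of the symbol translates phase space by $h|\zeta|$, and in a Gevrey-$s$ symbol it may have amplitude $e^{-|\zeta|^{1/s}}$. The turning points are about $\beta^{1/2}$ apart. So the symbol may couple them directly, with strength $\exp(-(\beta^{1/2}/h)^{1/s})$, and \eqref{e:airy} should be correct exactly as long as it dominates this coupling. We prove that this is the case.

\subsection{Statement of the results}
Let $k\ge0$ be an integer. For $1\le s<\infty$, we denote by $S^k_s$ the class of symbols such that
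$$
|\partial^\alpha p(z)|\le C^{1+|\alpha|}\alpha!^s\langle z\rangle^k,\qquad z\in\R^{2d},\quad\alpha\in\mathbb N_0^{2d}.
$$
The class $S^k_\infty$ is the one used in \cite{Arn}, defined by $|\partial^\alpha p|\le C_\alpha\langle z\rangle^k$. We set
$$
\omega(\varrho)=\varrho^{1/s}\quad(s<\infty),\qquad\omega(\varrho)=N\log(1+\varrho)\quad(s=\infty),
$$
where $N\ge1$ is fixed but arbitrary. The two regimes are separated by the condition
\begin{equation}\label{e:range}
\beta^{3/2}/h\le c_0\,\omega(\beta^{1/2}/h).
\end{equation}
For $s<\infty$ it reads $\beta\le c\,h^{2(s-1)/(3s-1)}$, so for analytic symbols it allows every small $\beta$. For $s=\infty$ it is the range of \cite{Arn}.

\begin{teor}\label{t:1}
Let $s\in[1,\infty]$ and let $V,A\in S^k_s$ be real, with $A\ge0$. Let $z_0\in A^{-1}(0)$ satisfy \eqref{e:type}. There are $c_0,c_1>0$, independent of $N$, with the following property. For every $\eta>0$ there is $C\ge1$ such that, whenever $Ch^{2/3}\le\beta\le1/C$, some $\psi_h\in\mathscr S(\R^d)$ with $\|\psi_h\|=1$ satisfies
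$$
\big\|\big(\widehat P_h-V(z_0)-i\beta\big)\psi_h\big\|\le
\begin{cases}
(1+\eta)\,r_h(\beta)\,e^{C\beta^{5/2}/h}&\text{if \eqref{e:range} holds},\\[1mm]
\exp\big(-c_1\,\omega(\beta^{1/2}/h)\big)&\text{otherwise}.
\end{cases}
$$
If $\beta=\beta_h\to0$, the Wigner distributions of $\psi_h$ converge to $\delta_{z_0}$.
\end{teor}

\begin{remark}\label{r:small}
For $0\le\beta\le Ch^{2/3}$ the width $O(h^{2/3})$ is given by \cite{Arn}. It is attained by the Gaussian $\exp(-x_1^2/h^{2/3}-|x'|^2/h)$, in affine symplectic coordinates centered at $z_0$ with $dV(z_0)=-d\xi_1$.
\end{remark}

The next result shows that the first bound is optimal. Since it concerns the resolvent, it needs global hypotheses.

\begin{teor}\label{t:2}
Let $s\in[1,\infty]$, let $V,A\in S^k_s$ be real with $A\ge0$, and let $E\in\R$. Assume that $\liminf_{z\to\infty}\langle z\rangle^{-k}|P-E|>0$, that $\cK=P^{-1}(E)$ is non-empty, and that $\gamma_0:=\min_{\cK}H_V^2A>0$. There are $c_0>0$, independent of $N$, and a function $\varepsilon(\beta)$ tending to $0$ with $\beta$, with the following property. For every $\eta>0$ there is $C\ge1$ such that, if $Ch^{2/3}\le\beta\le1/C$ and \eqref{e:range} holds, then $E+i\beta$ is not in the spectrum of $\widehat P_h$ and
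$$
\big\|(\widehat P_h-E-i\beta)^{-1}\big\|\le(1+\eta)\,r_h(\beta)^{-1}e^{\varepsilon(\beta)\beta^{3/2}/h}.
$$
One can take $\varepsilon(\beta)=O(\beta)$ if, for some $c>0$,
\begin{equation}\label{e:MB}
A(z)+(V(z)-E)^2\ge c\dist(z,\cK)^2\quad\text{near }\cK.
\end{equation}
\end{teor}

Condition \eqref{e:MB} holds if $\partial^2A$ is positive definite on $\ker dV$ at each point of $\cK$. It also holds for $P=V(x)+i|\xi|^2$ at a regular value $E$ of $V$. Applying Theorem \ref{t:1} at a point of $\cK$ where $H_V^2A$ is minimal, we obtain:

\begin{corol}\label{c:1}
Under the hypotheses of Theorem \ref{t:2}, let $h^{2/3}\ll\beta\ll1$ satisfy \eqref{e:range}, with $c_0$ small. Then
$$
\log\Big(r_h(\beta)\big\|(\widehat P_h-E-i\beta)^{-1}\big\|\Big)=o(\beta^{3/2}/h).
$$
Under \eqref{e:MB} the left-hand side is $O(1+\beta^{5/2}/h)$, and if moreover $\beta\ll h^{2/5}$, then
$$
\big\|(\widehat P_h-E-i\beta)^{-1}\big\|=\frac{(1+o(1))\sqrt\pi}{h^{1/2}(2\gamma_0\beta)^{1/4}}\exp\Big(\frac{4\sqrt2}{3\sqrt{\gamma_0}}\,\frac{\beta^{3/2}}h\Big).
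$$
\end{corol}

\begin{remark}
For $s>2$, the restriction $\beta\ll h^{2/5}$ follows from \eqref{e:range}. In general, a correction of order $\beta^{5/2}/h$ does occur. For $P=-\xi+i(x^2+x^4)$, the exponent in the kernel of the inverse has maximum $h^{-1}\int(\beta-x^2-x^4)_+dx=h^{-1}(\frac43\beta^{3/2}-\frac25\beta^{5/2}+\dots)$.
\end{remark}

The second bound of Theorem \ref{t:1}, and hence the threshold \eqref{e:range}, is optimal already for Schr\"odinger operators.

\begin{teor}\label{t:3}
Let $s\in(1,\infty]$, $h_j\to0$ and $h_j^{2/3}\le\beta_j\le1$. If $s=\infty$, let also $N_j\to\infty$. There is a real function $V(x_1)\in S^0_s$, with $V(0)=0$ and $V'(0)\ne0$, such that $P=V(x_1)+i\xi_1^2$ satisfies, for infinitely many $j$ and all $u$ in the domain,
$$
\|(\widehat P_{h_j}-i\beta_j)u\|\ge\|u\|\cdot
\begin{cases}\exp\big(-C_s(\beta_j^{1/2}/h_j)^{1/s}\big)&\text{if }s<\infty,\\[1mm] h_j^{N_j}&\text{if }s=\infty.\end{cases}
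$$
\end{teor}

This symbol satisfies \eqref{e:type} at $z_0=0$. We can now answer the question of \cite{Arn}.

\begin{corol}\label{c:2}
Let $s\in[1,\infty]$ and $0\le\beta_h\to0$. The following are equivalent.
\begin{enumerate}
\item For all $V,A,z_0$ as in Theorem \ref{t:1}, there are $C_0>0$ and quasimodes at $V(z_0)+i\beta_h$ of width \eqref{e:arnaiz}.
\item $\beta_h=O(h^{2(s-1)/(3s-1)})$ if $s<\infty$, and $\beta_h=O((h\log\frac1h)^{2/3})$ if $s=\infty$.
\end{enumerate}
\end{corol}

Thus, for $\beta_h=h^\vartheta$ with $0<\vartheta<2/3$, the necessary and sufficient Gevrey regularity is $s\le(2-\vartheta)/(2-3\vartheta)$. We do not treat points of higher type, and we do not find the best constant $c_1$.

\subsection{Related works}
Dencker, Sj\"ostrand and Zworski \cite{DSZ} proved subelliptic resolvent bounds at boundary points of finite type. They also constructed quasimodes at fixed interior points, of width $O(h^\infty)$ for smooth symbols and $O(e^{-c/h})$ for analytic ones. Under \eqref{e:type}, Sj\"ostrand \cite{Sj10} obtained the upper bound $Ch^{-2/3}\exp(C\beta^{3/2}/h)$ for $\beta=O((h\log\frac1h)^{2/3})$, and \cite{Arn} gives a lower bound of the same form with a different constant. The closest result to Corollary \ref{c:1} is due to Bordeaux Montrieux \cite{BM}. He found the exact asymptotics for $d=1$ in that logarithmic range, and beyond it for the operators $hD_x+g(x)$. See also \cite{AS} for generalized Airy operators, and \cite{ABM,Mal} for recent results near critical points of the symbol.

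For Gevrey symbols, Xiong \cite{Xi} obtained a spectrum-free region of size $h^{1-1/s}$ under a non-trapping condition, which is weaker than \eqref{e:type}; compare \cite{Rou} for resonances. Theorem \ref{t:2} reaches the larger depth $h^{2(s-1)/(3s-1)}$.

Our proofs do not propagate wave packets. They rest on one multiplier identity on the FBI side, a variant of the quantization-multiplication formula \cite{CF}, \cite[Ch.~3]{Mar}; see \cite{HLSZ1,Rou,Xi} for Gevrey versions. What we need in addition is an error that is small where the weight is flat, and multipliers that may jump. As in \cite{HLSZ2}, we prove it by decomposing the operator into phase-space translations. The quasimodes come from a Carleman estimate and duality, with the sign multiplier of Nirenberg and Treves \cite{NT}. The multiplier for Theorem \ref{t:2} solves a Riccati equation, as in the bounded real lemma of control theory; see also \cite{HS}. The idea of raising a small singular value of a complex symmetric operator by a potential, used for Theorem \ref{t:3}, is taken from \cite{Sj09}.

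\section{Coherent states and weights in phase space}

\subsection{Admissible weights}
Let $\hat z=(\hat x,\hat\xi)$ be the position and momentum operators. For $z=(x,\xi)$, set $U_z=\exp(\frac ih(\xi\cdot\hat x-x\cdot\hat\xi))$ and $\varphi_z=U_z\varphi_0$, where $\varphi_0=(\pi h)^{-d/4}e^{-|\cdot|^2/2h}$. Define
$$
Tu(z)=(2\pi h)^{-d/2}\langle u,\varphi_z\rangle,\qquad Zu(z)=(2\pi h)^{-d/2}\langle(\hat z-z)u,\varphi_z\rangle\in\mathbb C^{2d}.
$$
The FBI transform $T:L^2(\R^d)\to L^2(\R^{2d})$ is an isometry, and
\begin{equation}\label{e:overlap}
T\varphi_{z'}(z)=(2\pi h)^{-d/2}\exp\Big(-\frac{|z-z'|^2}{4h}+\frac{i(x\cdot\xi'-\xi\cdot x')}{2h}\Big),\qquad|Z\varphi_{z'}(z)|\le|z-z'|\,|T\varphi_{z'}(z)|.
\end{equation}
For a symbol $p$, we define the remainder $\mathcal R_p$ by
\begin{equation}\label{e:R}
T\Op(p)u=p\,Tu+\nabla p\cdot Zu+\mathcal R_pu.
\end{equation}
Below, $p$ ranges over a bounded subset of $S^k_s$. The constant $c_*>0$ depends only on this set, and $c_*=1$ if $s=\infty$.

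\begin{definition}
Let $\mu:\R^{2d}\to[\sqrt h,1]$ be $1$-Lipschitz. A real Lipschitz function $\phi$ is $\mu$-admissible, with constant $B$, if
$$
h|\nabla\phi|\le B\mu,\qquad|\phi(z)-\phi(z')|\le c_*\,\omega\big(|z-z'|/h\big)+B\log\big(2+|z-z'|/h\big).
$$
\end{definition}

Admissibility is preserved, with a larger $B$, by adding fixed multiples of $\log\mu$ or of $\log\langle z/\sigma\rangle$, where $\sigma\ge\sqrt h$. Since $\omega$ is concave and $\omega(0)=0$, the second condition holds as soon as, for some $\ell,\Lambda>0$,
\begin{equation}\label{e:concave}
\sup\phi-\inf\phi\le\Lambda,\qquad|\nabla\phi|\le\Lambda/\ell,\qquad\Lambda\le c_*\,\omega(\ell/h).
\end{equation}
The next lemma is the only place where Theorems \ref{t:1} and \ref{t:2} use Gevrey regularity. It is proved in Appendix \ref{a:remainder}.

\begin{lemma}\label{l:R}
If $\phi$ is $\mu$-admissible and $u\in\mathscr S$, then
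$$
\|\mu^{-2}\langle z\rangle^{-k}e^\phi\,\mathcal R_pu\|\le C\|e^\phi Tu\|,
$$
where $C$ depends only on $B$, $N$ and the bounds on $p$.
\end{lemma}

\subsection{The multiplier identity}
\begin{prop}\label{p:mult}
Let $\phi$ be $\mu$-admissible. Let $M$ be a bounded function on $\R^{2d}$, either Lipschitz or compactly supported and of bounded variation, with $|M|\le\langle z\rangle^{-k}e^{2\phi}$. Set $\mathcal D_p=\nabla p\cdot\nabla-iH_p$. Then, for $u\in\mathscr S$,
$$
\int M\,T\Op(p)u\;\overline{Tu}=\int\Big(pM-\frac h2\mathcal D_pM\Big)|Tu|^2+O\big(\|\mu e^\phi Tu\|^2\big).
$$
\end{prop}

\begin{proof}
Since $(\hat\xi-\xi)\varphi_z=i(\hat x-x)\varphi_z$, the components of $Z$ satisfy $Z_\xi=-iZ_x$. Differentiating $\varphi_z$ in $z$ gives $Z_xu\,\overline{Tu}=\frac h2(\partial_x+i\partial_\xi)|Tu|^2$. Hence $\nabla p\cdot Zu\,\overline{Tu}=\frac h2\mathcal D_p|Tu|^2$. We insert this in \eqref{e:R} and integrate by parts. The divergence of $\mathcal D_p$ contributes $\frac h2M\Delta p=O(\mu^2e^{2\phi})$. The term with $\mathcal R_p$ is bounded by the Cauchy--Schwarz inequality and Lemma \ref{l:R}, with the weight $\phi+\log\mu$.
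\end{proof}

\subsection{Normalization}
In Sections \ref{s:quasi} and \ref{s:res} we subtract a real constant from $P$ and multiply it by a positive one, so that $V(z_0)=0$ (respectively $E=0$) and $\gamma_0=2$. The proofs work for every small $c_0$, so by concavity of $\omega$ this only changes $c_0$ and $c_1$. We write
$$
\ell=\sqrt\beta,\qquad\sigma=\sqrt{h/2\ell},\qquad\kappa=h/\sigma=2\ell\sigma,\qquad S=\tfrac43\ell^3,
$$
so that $r_h(\beta)=\pi^{-1/2}\kappa e^{-S/h}$. We also set
$$
X=-H_V,\qquad a=A-\beta,\qquad p=a-iV,\qquad L=\Op(p)=-i(\widehat P_h-i\beta).
$$
With these notations,
\begin{equation}\label{e:D}
\mathcal D_p=(X+\nabla A)-i(\nabla V+H_A),\qquad\Re\mathcal D_{\bar p}=-(X-\nabla A).
\end{equation}
We fix $\eta\in(0,1/10)$. The hypothesis $Ch^{2/3}\le\beta\le1/C$ means that $\ell+\sigma/\ell$ is as small as we wish, depending on $\eta$ and $N$. We always assume this, and $o(1)$ refers to the limit $\ell+\sigma/\ell\to0$. We fix an even $\chi_0\in C_c^\infty(-2,2)$, equal to $1$ on $[-1,1]$ and non-increasing on $[0,\infty)$.

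Let $Y=X\pm\nabla A$, and let $\cK\subset A^{-1}(0)$ be a compact set on which $X^2A>0$. Since $\nabla A=0$ on $\cK$, we have $Y^2A=X^2A$ there. Thus, near $\cK$, the set $\Sigma=\{YA=0\}$ is a hypersurface transversal to $Y$, and it contains $\cK$. Writing nearby points as $\exp(tY)y$ with $y\in\Sigma$, we have $Y=\partial_t$ and
\begin{equation}\label{e:box}
A=A(y)+\tfrac12Y^2A(y)\,t^2+b(y)\,t^3+O(t^4),
\end{equation}
with $b$ smooth.

\section{Construction of quasimodes}\label{s:quasi}

We start from a wave packet at one turning point and correct it by duality, at the price of a small source at the other. In this section, constants $C$ are independent of $\eta$ and $N$, while $C_\eta$ may depend on both.

\subsection{The weight}
We have $A(\exp(tX)z_0)=t^2+O(t^3)$. So there is a point $z_+=\exp(t_0X)z_0$, with $t_0=\ell+O(\ell^2)$, at which $p=0$. Moreover $\gamma_+:=XA(z_+)=2\ell+O(\ell^2)$. The linear forms $\xi_1=-dV(z_+)$ and $x_1=dA(z_+)/\gamma_+$ are bounded uniformly in $\ell$, and $\{\xi_1,x_1\}=1$. We complete them to affine symplectic coordinates centered at $z_+$, with uniformly bounded transition matrices. By metaplectic invariance, we may assume that these are the standard coordinates. Then $V$ and $A$ stay in a bounded subset of $S^k_s$, and
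\begin{equation}\label{e:linear}
z_+=0,\qquad p=i\xi_1+\gamma_+x_1+p_2,\qquad p_2=O(|z|^2)\text{ near }0.
\end{equation}

Let $Y=X-\nabla A$, and use the coordinates $(t,y)$ of \eqref{e:box} near $z_0$, with a chart $y\in\R^{2d-1}$ on $\Sigma$ such that $y(z_+)=0$. Along the trajectory from $z_0$ to $z_+$ we have $Xy=\nabla A\cdot\nabla y=O(\ell)$, so $y(z_0)=O(\ell^2)$. Since $A$ vanishes to second order at $z_0$, \eqref{e:box} gives, for $|t|\le4\ell$ and $|y|\le\ell$,
\begin{equation}\label{e:a}
a=t^2-\ell^2+b(0)t^3+O(|y|^2+\ell^4),\qquad\partial_t^2a=2+O(\ell),\qquad|\nabla a|\le C\ell.
\end{equation}
Fix a small $r_0>0$. For $|y|\le r_0\ell$, the function $a(\cdot,y)$ has exactly two zeros $t_\pm(y)$ in $[-4\ell,4\ell]$. They satisfy $|t_\pm\mp\ell|\le\ell/10$ and $|\nabla t_\pm|\le C$. Put
$$
\theta=t-t_+(y),\qquad\tau=\theta/\sigma,\qquad\tau_-=(t-t_-(y))/\sigma,\qquad\Delta=t_+-t_-.
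$$
By \eqref{e:a},
\begin{equation}\label{e:factor}
a=\theta(\theta+\Delta)(1+O(\ell)),\qquad\Delta=2\ell+O(\ell^2+|y|^2/\ell).
\end{equation}
We work in the tube $\cT=\{|y|\le r_0\ell,\ -\frac{11}{10}\Delta\le\theta\le2\ell\}$, where $|\theta|+|y|$ is comparable to $|z|$. On $\cT$ we define
$$
G=\Psi+(K_0\ell-|\theta|)|y|^2-K_1\ell^2|\theta|^3,\qquad\Psi=\int_{t_+(y)}^ta(t',y)\,dt'.
$$
Here $K_0$ is a large constant independent of $\eta$. Two more large constants, first $K$ and then $K_1$, will be chosen depending on $\eta$.

\begin{lemma}\label{l:G}
There is $S'=S-C_\eta\ell^5$ such that the following holds on $\cT$.
\begin{enumerate}
\item $\ell\theta^2/10\le G\le C\ell|z|^2$ and $|\nabla G|\le C\ell|z|$.
\item $\sgn(\theta)(a-YG)=|y|^2+3K_1\ell^2\theta^2$.
\item $G\ge S$ if $|y|\ge r_0\ell/2$ or $\theta\ge3\ell/2$.
\item $G\ge S'$ if $\tau_-=0$, and $2G/h\ge2S'/h-\tau_-^2-o(1)$ if $|\tau_-|\le K$.
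\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:factor}, $\Psi=\frac12\Delta\theta^2+\frac13\theta^3+O(\ell^2\theta^2)\ge\ell\theta^2/5$. By \eqref{e:a}, $|\nabla\Psi|\le C\ell|\theta|$. This gives (1), and also (3) when $K_0$ is large. Item (2) follows from $Y\theta=1$ and $Yy=0$. Since $a<0$ exactly between $t_-$ and $t_+$,
$$
\Psi(t_-,y)=-\int_{t_-}^{t_+}a\,dt\ge-\int_{-\ell}^{\ell}a\,dt\ge S-C\ell|y|^2-C\ell^5,
$$
because the cubic term of \eqref{e:a} is odd. For $|\tau_-|\le K$, \eqref{e:factor} gives
$$
\tfrac2h\big(\Psi(t,y)-\Psi(t_-,y)\big)=-\tau_-^2+o(1)+O(K^2|y|^2/\ell^2),
$$
and the last term is $o(1)\,\ell|y|^2/h$. The term $K_0\ell|y|^2$ of $G$ absorbs the errors in $y$, which proves (4).
\end{proof}

\subsection{A Carleman estimate for the adjoint}
Define the increasing function
$$
n(\tau)=\eta\Big(\sgn\tau+\frac2\pi\arctan\tau\Big)+\big(1-\chi_0(\tau/K)\big)\big(\eta^{-1}\mathbf 1_{\tau>0}-\mathbf 1_{\tau<0}\big),
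$$
and let $n'$ be its derivative away from the jump at $0$. It has the sign of $\tau$, and $\eta\le|n|\le3/\eta$. Moreover $|n|\le2\eta$ on $[-K,K]$, $|n|\le1+2\eta$ for $\tau<0$, and $n'\ge\frac{2\eta}\pi\langle\tau\rangle^{-2}$. We can therefore choose $K$ so large that
\begin{equation}\label{e:n}
\frac{n^2e^{-\tau^2/10}}{n'}\le C\eta,\qquad\frac{n^2}{n'+|\tau n|/4}\le C\eta,\qquad J_K:=\int_{-K}^Ke^{-v^2}dv\ge\sqrt\pi-\eta.
\end{equation}

Let $\chi_1:\cT\to[0,1]$ be a Lipschitz function with $|Y\chi_1|\le C/\ell$. We take it equal to $1$ when $|y|\le r_0\ell/2$ and $\theta\le3\ell/2$, and equal to $0$ when $|y|=r_0\ell$ or $\theta=2\ell$. We treat the two regimes together, with the following choices.

\emph{Case 1: \eqref{e:range} holds.} We set
$$
\nu=1,\qquad\Gamma=S',\qquad\chi=\chi_1\,J_K^{-1}\int_{-\infty}^{\tau_-}\mathbf 1_{|v|\le K}\,e^{-v^2}dv.
$$

\emph{Case 2: \eqref{e:range} fails.} We set
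$$
\nu=\frac{c_0h\,\omega(\ell/h)}{2\ell^3}\le\frac12,\qquad\Gamma=\frac{\ell^3}{40},\qquad\chi=\chi_1\,\chi_0(2\theta/\ell).
$$
In this case \eqref{e:factor} gives $an\ge\kappa|\tau n|/4$ on the support of $\chi$.

In both cases $\nu\ell^3/h\le c_0\,\omega(\ell/h)$. We extend $\chi$ by zero outside $\cT$ and define
$$
\delta=e^{-2\nu\Gamma/h},\qquad\cE=\chi e^{-2\nu G/h},\qquad\Omega=\Big(n'(\tau)+\frac{2(1-\nu)}\kappa\,a\,n(\tau)\Big)\cE\ge0,
$$
and $\mu=\sqrt h+\nu\ell\min(|z|,\ell)$.

\begin{prop}\label{p:carleman}
If $c_0$ is small and $K_1$ is large, then for all $w\in\mathscr S$,
$$
\|(\Omega+\eta\delta)^{1/2}Tw\|\le\frac{C\sqrt\eta}\kappa\|\mathbf 1_\cT TL^*w\|+\big(\pi^{-1/4}+C\sqrt\eta\big)\sqrt{(1+\ell^5/h)\delta}\,\|w\|.
$$
\end{prop}

\begin{proof}
Let $\phi=-\nu\min(G,\Gamma)/h$ on $\cT\cap\{t\ge t_-\}$, and $\phi=-\nu\Gamma/h$ elsewhere. By Lemma \ref{l:G}, $\phi$ is continuous and $h|\nabla\phi|\le C\mu$, and \eqref{e:concave} holds with $\Lambda=C\nu\ell^3/h$. So $\phi$ is $\mu$-admissible if $c_0$ is small, independently of $\eta$ and $N$. Let $M=n(\tau)\cE$. By the same lemma,
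$$
|M|\le C_\eta e^{2\phi},\qquad e^{2\phi}\le\cE+C_\eta\delta,
$$
with constants independent of $K_1$. Proposition \ref{p:mult} for $\bar p$, together with \eqref{e:D}, gives
\begin{equation}\label{e:id}
\Re\int M\,TL^*w\,\overline{Tw}\ge\int\Big(aM+\frac h2YM-C_\eta\mu^2e^{2\phi}\Big)|Tw|^2,
\end{equation}
again with $C_\eta$ independent of $K_1$.

The jump of $n$ contributes a positive measure to $YM$. Dropping it and using Lemma \ref{l:G}(2), we get
\begin{equation}\label{e:pos}
aM+\frac h2YM\ge\frac\kappa2\Omega+\nu\eta\big(|y|^2+3K_1\ell^2\theta^2\big)\cE+\frac h2\,n\,(Y\chi)\,e^{-2\nu G/h}.
\end{equation}
Consider the last term. Derivatives of $\chi_1$ and of $\chi_0(2\theta/\ell)$ are supported where $G\ge\Gamma$, so they contribute $O(C_\eta\delta h/\ell)=o(\kappa)\delta$. In Case 1 there is one more contribution. By Lemma \ref{l:G}(4), its modulus is at most $\frac\kappa2(1+2\eta)J_K^{-1}(1+o(1))\delta$. In both cases, the last term of \eqref{e:pos} is therefore at least $-\frac\kappa2(\pi^{-1/2}+C\eta)\delta$.

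The error in \eqref{e:id} is at most
$$
C_\eta\big(h+\nu\ell^2(\theta^2+|y|^2)\big)\cE+C_\eta(h+\ell^4)\delta.
$$
For $K_1$ large, the part containing $\nu\ell^2$ is absorbed by half of the second term of \eqref{e:pos}. The term $C_\eta h\cE$ is absorbed by the other half and by $\frac12\eta\kappa\Omega$. Indeed, in Case 2 we have $\cE\le C_\eta\Omega$ and $h=o(\kappa)$. In Case 1 we have $h=o(\kappa\langle\tau\rangle^{-2}+\ell^2\theta^2)$: this is clear for $|\tau|\le1$, and for $|\tau|\ge1$ the sum is at least $\ell\sigma\sqrt\kappa=h\sqrt{\ell/2\sigma}$. Finally, $h+\ell^4=o(\kappa)(1+\ell^5/h)$.

Writing $I=\|\Omega^{1/2}Tw\|$, we have shown that
$$
(1-\eta)I^2\le\frac2\kappa\|\mathbf 1_\cT TL^*w\|\,\|MTw\|+(\pi^{-1/2}+C\eta)(1+\ell^5/h)\,\delta\,\|w\|^2.
$$
By Lemma \ref{l:G}(1), $2G/h\ge\tau^2/10$. Hence \eqref{e:n} gives $M^2\le C\eta\,\Omega$ in both cases, and so $\|MTw\|\le C\sqrt\eta\,I$. The claim follows by solving the quadratic inequality.
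\end{proof}

\subsection{The initial wave packet}
Let $e_1$ be the unit vector of the $x_1$-axis. For $f\in C_c^\infty(-2K,2K)$, set
$$
g_f=(4\pi h)^{-1/4}\sigma^{-1/2}\int_\R f(v/\sigma)\,\varphi_{ve_1}\,dv.
$$
We take $g=g_F$, where $F(\tau)=\chi_0(\tau/K)e^{-\tau^2/2}$.

\begin{prop}\label{p:packet}
If $c_0$ is small, then $\|g\|\ge\pi^{1/4}-C\eta$ and $\|(\Omega+\eta\delta)^{-1/2}TLg\|\le(1+\eta)\kappa$.
\end{prop}

\begin{proof}
Use the variables $x_1=\sigma\tau_0$ and $(\xi_1,x',\xi')=\sqrt h\,v$, where $v=(v_1,v')\in\R^{2d-1}$. Note that $\sqrt h/\sigma=\sqrt{2\ell}\to0$. By \eqref{e:overlap}, for fixed $f$,
\begin{gather}
\label{e:dom}\sigma h^{d-1/2}\big(|Tg_f|^2+h^{-1}|Zg_f|^2\big)\le C_f\exp\Big(-\frac{|v|^2}4-\frac{(|\tau_0|-2K)_+^2}{8\ell}\Big),\\
\label{e:lim}\sigma h^{d-1/2}|Tg_f|^2\longrightarrow|f(\tau_0)|^2\varpi(v)\quad\text{pointwise},
\end{gather}
where $\varpi$ is the probability density proportional to $e^{-v_1^2-|v'|^2/2}$, and $\sigma h^{d-1/2}$ is the Jacobian. In particular $\|g\|\to\|F\|_{L^2}\ge J_K^{1/2}$.

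Where $\chi=1$ we use Lemma \ref{l:G}(1). Elsewhere we have $|z|\ge\ell/C$, and we use the term $\eta\delta$. This gives
$$
(\Omega+\eta\delta)^{-1/2}\le C_\eta e^{\phi_1},\qquad\phi_1=C\nu\ell\min(|z|,\ell)^2/h+\log\langle z/\sigma\rangle.
$$
By \eqref{e:concave}, $\phi_1$ is $\mu$-admissible if $c_0$ is small. Since $\ell|z|^2/h=\tau_0^2/2+\ell|v|^2$, the right-hand side of \eqref{e:dom} still has an integrable majorant, uniform in $\ell$, after multiplication by $e^{2\phi_1}$ and by any power of $\langle z/\sigma\rangle$.

Integration by parts gives $h\partial_{x_1}g_f=\kappa g_{f'}$ and $x_1g_f=\sigma g_{\tau f}-\kappa g_{f'}$. Put $\widetilde F=F'+\tau F$. By \eqref{e:linear},
$$
Lg=\kappa g_{\widetilde F}+O(\kappa\ell)g_{F'}+O(\kappa\ell)g_{\tau F}+\Op(p_2)g.
$$
We estimate the last term by \eqref{e:R}, noting that $\mathcal R_{p_2}=\mathcal R_p$. We have $|p_2|\le C|z|^2\langle z\rangle^k$ and $|\nabla p_2|\le C|z|\langle z\rangle^k$. By Lemma \ref{l:R} for the weight $\phi_1+2\log\mu+k\log\langle z\rangle$,
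$$
\|e^{\phi_1}\mathcal R_pg\|\le C_\eta\|\mu^2\langle z\rangle^ke^{\phi_1}Tg\|\le C_\eta h.
$$
Therefore $\|e^{\phi_1}T(Lg-\kappa g_{\widetilde F})\|\le C_\eta(\kappa\ell+\sigma^2+h)=o(\kappa)$.

Now fix $(\tau_0,v)$. Then $|z|=O(\sigma)$, so $\chi=1$ eventually. By \eqref{e:linear}, $a/\kappa\to\tau_0$, and so $\tau\to\tau_0$ by \eqref{e:factor}. Since $Y(0)$ is parallel to $e_1$, we have $dy(0)e_1=0$. Hence $y=O(\sqrt h+\sigma^2)$ and $\ell|y|^2/h\to0$. It follows that $2G/h\to\tau_0^2$, and that $\liminf\Omega\ge n'(\tau_0)e^{-\tau_0^2}$. By \eqref{e:lim} and the reverse Fatou lemma,
$$
\limsup\|(\Omega+\eta\delta)^{-1/2}Tg_{\widetilde F}\|^2\le\int\frac{\widetilde F^2e^{\tau^2}}{n'}\,d\tau=\int\frac{|\partial_\tau(\chi_0(\tau/K))|^2}{n'}\,d\tau\le1+\eta.
$$
The last inequality holds because $n'\ge|\partial_\tau(\chi_0(\tau/K))|$ for $\tau<0$, and $n'\ge\eta^{-1}|\partial_\tau(\chi_0(\tau/K))|$ for $\tau>0$.
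\end{proof}

\subsection{Proof of Theorem \ref{t:1}}
By Propositions \ref{p:carleman} and \ref{p:packet}, for every $w\in\mathscr S$,
$$
|\langle Lg,w\rangle|\le C\sqrt\eta\,\|\mathbf 1_\cT TL^*w\|+\Theta\|w\|,\qquad\Theta=\big(\pi^{-1/4}+C\sqrt\eta\big)\kappa\sqrt{(1+\ell^5/h)\delta}.
$$
By the Hahn--Banach theorem, there are $f_1\in L^2(\cT)$ and $f_2\in L^2(\R^d)$, with $\|f_1\|\le C\sqrt\eta$ and $\|f_2\|\le\Theta$, such that
$$
\langle Lg,w\rangle=\langle f_1,TL^*w\rangle+\langle f_2,w\rangle,\qquad w\in\mathscr S.
$$
Thus $\psi=g-T^*f_1$ belongs to $\mathscr S$, solves $L\psi=f_2$, and satisfies $\|\psi\|\ge\pi^{1/4}-C\sqrt\eta$. For $\eta$ small, the state $\psi_h=\psi/\|\psi\|$ has width at most
$$
(1+C\sqrt\eta)\,\pi^{-1/2}\kappa\,(1+\ell^5/h)^{1/2}e^{-\nu\Gamma/h}.
$$
In Case 1 this is at most $(1+C\sqrt\eta)\,r_h(\beta)\,e^{C_\eta\ell^5/h}$. In Case 2 it is $o(1)\exp(-c_0\omega(\ell/h)/80)$, because $\kappa^2(1+\ell^5/h)=2h\ell+2\ell^6$. Renaming $\eta$ gives the two bounds.

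Finally, $\psi$ is a superposition of coherent states centered in $\{|z|\le C\ell\}$, with total mass $O(h^{-C})$. Since $\ell^2/h\ge h^{-1/3}$, \eqref{e:overlap} shows that $T\psi_h=O(h^\infty)$ in $L^2(|z|\ge2C\ell)$. The Wigner distribution of $\psi_h$ has the same weak limits as $|T\psi_h|^2$. In the original coordinates it therefore tends to $\delta_{z_0}$ when $\beta\to0$. \qed

\section{Resolvent estimates}\label{s:res}

In this section constants may depend on $N$, except for those that determine $c_0$.

\subsection{A Riccati equation}
Let $\beta'\in[\beta,2\beta]$, and define
$$
a_0(t)=\min(t^2,2\beta')-\beta',\qquad\Phi(t)=-\int_0^ta_0,\qquad R=\frac1h\int_0^\infty e^{2\Phi/h}dt.
$$
Laplace's method at $t=\sqrt{\beta'}$ gives
\begin{equation}\label{e:laplace}
R=(1+o(1))\sqrt\pi\,\big(2h\sqrt{\beta'}\big)^{-1/2}\exp\big(4\beta'^{3/2}/3h\big).
\end{equation}
For $t\ge0$, set
$$
m(t)=\frac1{Rh}\int_0^\infty e^{2(\Phi(t+v)-\Phi(t))/h}dv,\qquad m(-t)=\frac1{m(t)}.
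$$
Since $\Phi$ is concave on $[0,\infty)$, the function $m$ is non-increasing. It equals $1$ at $t=0$, and $(2R\beta')^{-1}$ for $t\ge\sqrt{2\beta'}$. Differentiating, we find
\begin{equation}\label{e:riccati}
2a_0m-hm'=R^{-1}\max(1,m^2).
\end{equation}
In particular,
\begin{equation}\label{e:m}
m^{\pm1}\le2R\beta',\qquad h|m'|\le4\beta'm,\qquad|\log m|\le C\ell^3/h.
\end{equation}

\subsection{Proof of Theorem \ref{t:2}}
Choose a smooth $0<\rho\le1$, equal to $1$ near $\cK$ and to $\langle z\rangle^{-k}$ near infinity. The function $D=\rho A+\rho^2V^2\ge0$ has bounded derivatives, so $|\nabla D|\le C\sqrt D$. It is bounded away from zero outside any neighborhood of $\cK$. Let $Y=X+\nabla A$, and use the coordinates \eqref{e:box} near $\cK$. We define
$$
\tilde t=t+\tfrac14b(y)(t^2+\beta),\qquad\phi=\tfrac12\chi_0\Big(\frac D{C_1\beta}\Big)\log m(\tilde t),\qquad M=\rho(1+i\rho V)e^{2\phi},
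$$
where $C_1\ge1$ will be large. By \eqref{e:m}, $|\phi|\le C\ell^3/h$ and $h|\nabla\phi|\le C\beta$, with $C$ independent of $C_1$. By \eqref{e:concave} and \eqref{e:range}, $\phi$ is admissible for $\mu=\sqrt h+\beta$ if $c_0$ is small. We have $\Re(pM)=(D-\rho\beta)e^{2\phi}$, and $\rho=1$ on the support of $\nabla\phi$. Proposition \ref{p:mult} and \eqref{e:D} give
\begin{gather*}
2\Re\int M\,TLu\,\overline{Tu}\ge\int Q\,|Tu|^2,\\
Q=2e^{2\phi}\Big(D-\beta-hY\phi-hV(\nabla V+H_A)\phi-C(h+\beta^2)\Big).
\end{gather*}
We claim that, for a suitable $\beta'$,
\begin{equation}\label{e:claim}
Q\ge(1-o(1))\,R^{-1}(1+|M|^2)\quad\text{on }\R^{2d}.
\end{equation}

\emph{The region $D\ge C_1\beta$.} Here $Q\ge2(D-C\beta)e^{2\phi}$. By \eqref{e:m}, $R^{-1}(1+|M|^2)\le C\beta e^{2\phi}$. Both constants are independent of $C_1$, so \eqref{e:claim} holds once $C_1$ is fixed large enough.

\emph{The region $D\le C_1\beta$.} Here $\rho=1$ and $e^{2\phi}=m(\tilde t)$. By \eqref{e:box}, $|t|\le C\ell$ and $A(y)\le C\beta$. Since $YV=\nabla A\cdot\nabla V=O(\ell)$, we have $V=V(y)+O(\ell^2)$, hence $V^2\ge V(y)^2/2-C\ell^4$. As $\beta\to0$, the point $y$ approaches $\cK$, so $Y^2A(y)\ge2-o(1)$. Under \eqref{e:MB} we have, more precisely, $Y^2A(y)\ge2-C(A(y)+V(y)^2)^{1/2}$. Therefore
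$$
A+\tfrac12V^2\ge t^2+b(y)t^3-\varepsilon\beta,
$$
where $\beta\le\varepsilon=\varepsilon(\beta)\to0$, and $\varepsilon=O(\beta)$ under \eqref{e:MB}. The function $\tilde t$ was chosen so that
$$
Y\tilde t=1+O(\ell),\qquad(Y\tilde t)(\tilde t^2-\beta)=t^2-\beta+b(y)t^3+O(\ell^4).
$$
Moreover $h|V(\nabla V+H_A)\phi|\le C\beta|V|\le\frac12V^2+C\beta^2$. Consequently
$$
Q\ge(Y\tilde t)\Big[2\big(\tilde t^2-\beta-C_2\varepsilon\beta-Ch\big)m(\tilde t)-hm'(\tilde t)\Big]
$$
for some constant $C_2$. Take $\beta'=\beta+C_2\varepsilon\beta+\eta h/\ell$. Both $h$ and, by \eqref{e:laplace}, $R^{-1}$ are $o(h/\ell)$. By \eqref{e:riccati}, the bracket is then at least $R^{-1}(\max(1,m^2)+m)\ge R^{-1}(1+m^2)$. Since $|M|^2=(1+V^2)m^2=(1+o(1))m^2$, this proves \eqref{e:claim}.

With $R'=(1+o(1))R$, we obtain for $u\in\mathscr S$
$$
R'^{-1}\big(\|u\|^2+\|MTu\|^2\big)\le2\|Lu\|\,\|MTu\|\le R'\|Lu\|^2+R'^{-1}\|MTu\|^2.
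$$
Thus $\|u\|\le R'\|Lu\|$. The same bound holds for $L^*$, which is obtained by replacing $V$ with $-V$. Since $|P+i|\ge\langle z\rangle^k/C$, for small $h$ the operator $\widehat P_h+i$ has a pseudodifferential inverse with symbol in $S(\langle z\rangle^{-k})$, see \cite[Ch.~8]{DS}. So $\mathscr S$ is a core for $L$, and likewise for $L^*$. Hence $L$ is invertible and $\|L^{-1}\|\le R'$. By \eqref{e:laplace}, $R'\le(1+C\eta)\,r_h(\beta)^{-1}e^{C\varepsilon\ell^3/h}$. Renaming $\eta$ and $\varepsilon$ completes the proof. \qed

\section{Optimality of the range}

\subsection{Proof of Theorem \ref{t:3}}
By Fubini's theorem we may take $d=1$. For $s<\infty$, let $\mathcal B$ be the Banach space of real functions $q$ with $q(0)=0$ and $\sup_m\|q^{(m)}\|_\infty/m!^s<\infty$. For $s=\infty$, let $\mathcal B$ be the Fr\'echet space of real functions vanishing at $0$ that are bounded together with all their derivatives. Let $\mathcal U\subset\mathcal B$ be the open set where $\|q\|_\infty+\|q'\|_\infty<1/4$.

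For $q\in\mathcal U$, put $V=\tanh x+q$. Then $V'(0)\neq0$ and $\sgn(x)V(x)\ge\frac12\min(|x|,1)$. On $H^2(\R)$, consider
$$
L_q=-i(\widehat P_h-i\beta)=-h^2\partial_x^2-\beta-iV,\qquad\varsigma(q)=\inf_{\|u\|=1}\|L_qu\|,\qquad\Lambda=20\sqrt\beta/h.
$$

\begin{lemma}\label{l:lift}
Let $q\in\mathcal U$, let $h$ be small, $h^{2/3}\le\beta\le1$ and $0<\epsilon\le h^3$. If $\varsigma(q)\le\epsilon h$, then $\varsigma(q+\epsilon q_1)\ge2\epsilon h$ for some $q_1$ of the form $\sin\zeta x$ or $\cos\zeta x-1$, with $|\zeta|\le\Lambda$.
\end{lemma}

\begin{proof}
\emph{Step 1: there is only one small singular value.} Suppose that $\|u\|=1$ and $\|L_qu\|\le1$. Taking the real part of $\langle L_qu,u\rangle$ gives $h^2\|u'\|^2\le2$, hence $\|u\|_\infty^2\le2/h$. So at least half of the mass of $u$ lies in $|x|\ge h/8$. If also $u(0)=0$, the imaginary part of $\langle L_qu,\sgn(x)u\rangle$ gives
$$
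\|L_qu\|\ge\int|V||u|^2\ge h/32.
$$
By the min-max principle, the spectrum of $L_q^*L_q$ below $(h/32)^2$ consists of the simple eigenvalue $\varsigma(q)^2$. Let $u$ now denote a normalized eigenfunction. If $J$ is complex conjugation, then $L_q^*L_q=(JL_q)^2$, so $JL_q$ preserves the eigenspace. Thus
$$
L_qu=\alpha\bar u,\qquad|\alpha|=\varsigma(q)\le\epsilon h.
$$

\emph{Step 2: the Fourier transform of $f=u^2$.} The imaginary part of $\langle L_qu,Vu\rangle$ gives $\int V^2|u|^2\le Ch$. So half of the mass of $u$ lies in $[-1,1]$, and $\|f\|^2\ge1/8$. The real part of $\langle L_qu,|u|^2u\rangle$ gives $h^2\int|u|^2|u'|^2\le(\beta+|\alpha|)\|f\|^2$. Hence $h^2\|f'\|^2\le8\beta\|f\|^2$, and
$$
\|\hat f\|_{L^2(|\zeta|\ge\Lambda/2)}\le\tfrac13\|\hat f\|.
$$
Let $\varkappa=\max_{|\zeta|\le\Lambda}|\hat f(\zeta)-\hat f(0)|$. The sets $\{|\zeta|\le\Lambda/2\}$ and $\{\Lambda/2\le|\zeta|\le\Lambda\}$ both have measure $\Lambda$, so
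$$
\|\hat f\|_{L^2(|\zeta|\le\Lambda/2)}\le\tfrac13\|\hat f\|+2\varkappa\sqrt\Lambda.
$$
It follows that $\varkappa\ge c\Lambda^{-1/2}$. Therefore $|\int q_1u^2|\ge c'h^{1/2}$ for some $q_1$ of the required form.

\emph{Step 3: the perturbation.} Let $L'=L_q-i\epsilon q_1$. Suppose that $\|L'w\|\le2\epsilon h$ for a unit vector $w=\alpha'u+v$, with $v\perp u$. Then $\frac h{32}\|v\|\le\|L_qw\|\le3\epsilon$, so $\|v\|\le Ch^2$ and $|\alpha'|\ge1/2$. Since $\int(L_qw)u=\int wL_qu=\alpha\alpha'$, we get
$$
2\epsilon h\ge\Big|\int(L'w)u\Big|\ge\tfrac12\big(c'\epsilon h^{1/2}-\epsilon h\big)-C\epsilon h^2.
$$
This is false for small $h$.
\end{proof}

Take $(h,\beta)=(h_j,\beta_j)$, and write $\varsigma_j$ and $\Lambda_j$ accordingly. Set $\epsilon_j=h_j^3\exp(-s\Lambda_j^{1/s})$ if $s<\infty$, and $\epsilon_j=h_j^{N_j-1}$ if $s=\infty$. Then $\epsilon_jq_1\to0$ in $\mathcal B$, uniformly for $|\zeta|\le\Lambda_j$; for $s<\infty$ this follows from $\Lambda^m/m!^s\le\exp(s\Lambda^{1/s})$. Each $\varsigma_j$ is continuous on $\mathcal U$. By Lemma \ref{l:lift}, for every $j_0$ the open set
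$$
\{q\in\mathcal U:\ \varsigma_j(q)>\epsilon_jh_j\text{ for some }j\ge j_0\}
$$
is dense in $\mathcal U$. By Baire's theorem, some $q$ belongs to all these sets. This proves the theorem, since for $s<\infty$ the factor $h_j^4$ is absorbed using $\beta_j^{1/2}/h_j\ge h_j^{-2/3}$. \qed

\subsection{Proof of Corollary \ref{c:2}}
Assume (2). By Remark \ref{r:small} we may suppose that $\beta\ge Ch^{2/3}$. When \eqref{e:range} holds, the first bound of Theorem \ref{t:1} implies \eqref{e:arnaiz}. For $s=\infty$ this covers everything, by taking $N$ large. For $s<\infty$ the second bound also implies \eqref{e:arnaiz}, because $(\beta^{1/2}/h)^{1/s}$ is at least $c\beta^{3/2}/h$ and at least $h^{-2/(3s)}$.

If (2) fails, then $s>1$, and $\beta^{3/2}/(h\,\omega(\beta^{1/2}/h))\to\infty$ along some sequence $h_j\to0$. We apply Theorem \ref{t:3} to this sequence, with $N_j^2=\beta_j^{3/2}/(h_j\log\frac1{h_j})$ if $s=\infty$. The resulting operator violates \eqref{e:arnaiz} for every $C_0$. \qed

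\appendix

\section{Estimate of the remainder}\label{a:remainder}

We prove Lemma \ref{l:R}. Fix $z$, and write $\zeta^\perp=(\zeta_2,-\zeta_1)$ for $\zeta=(\zeta_1,\zeta_2)\in\R^{2d}$. The operator $e^{i\zeta\cdot\hat z}$ equals $U_{-h\zeta^\perp}$. So the Schwartz function
$$
F(\zeta)=(2\pi h)^{-d/2}\langle e^{i\zeta\cdot\hat z}U_z^*u,\varphi_0\rangle
$$
satisfies $|F(\zeta)|=|Tu(z+h\zeta^\perp)|$. Write $f^\vee(z')=(2\pi)^{-2d}\int e^{-iz'\cdot\zeta}f(\zeta)\,d\zeta$. By the definition of Weyl quantization,
$$
T\Op(p)u(z)=\int p(z+z')F^\vee(z')\,dz'.
$$
Taylor's formula reads $p(z+z')=p(z)+\nabla p(z)\cdot z'+\sum_{|\alpha|=2}z'^\alpha p_\alpha(z')$. Here the functions $\langle z\rangle^{-k}p_\alpha$ stay in a bounded subset of $S^k_s$, uniformly in $z$. Thus
$$
\mathcal R_pu(z)=\sum_{|\alpha|=2}\int p_\alpha\,(D^\alpha F)^\vee\,dz'.
$$

\emph{Step 1: decomposition in frequency.} Let $\chi_j=\chi(\cdot-j)$, $j\in\mathbb Z^{2d}$, be a smooth partition of unity, with $\chi_j$ supported in $Q_j=j+[-1,1]^{2d}$. Let $m=k+2d+1$. If $f$ is supported in $Q_j$, then $|f^\vee(z')|\le C\langle z'\rangle^{-m}\|f\|_{C^m}$. Suppose that $|j|_\infty=|j_i|\ge2$, so that $|\zeta_i|\ge|j_i|/2$ on $Q_j$. Integrating by parts $J$ times in $z_i'$, for $s<\infty$ we get
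$$
\Big|\int p_\alpha(\chi_jD^\alpha F)^\vee\Big|=\Big|\int(\partial_i^Jp_\alpha)\,(\zeta_i^{-J}\chi_jD^\alpha F)^\vee\Big|\le\langle z\rangle^k\,\frac{C^{J+1}J!^s}{|j|^J}\,\|D^\alpha F\|_{C^m(Q_j)}.
$$
Optimizing in $J$ gives a factor $Ce^{-2c_*|j|^{1/s}}$, and this defines $c_*$. For $s=\infty$ we get a factor $C_J|j|^{-J}$ for every $J$. For the remaining $j$ we take $J=0$. In all cases,
\begin{equation}\label{e:A1}
|\mathcal R_pu(z)|\le\langle z\rangle^k\sum_j\epsilon_j\,e^{-c_*\omega(|j|)}\max_{2\le|\alpha|\le m+2}\sup_{Q_j}|\partial^\alpha F|,
\end{equation}
where $\epsilon_j$ decays faster than any power of $|j|$.

\emph{Step 2: Cauchy estimates.} The function $e^{|z'|^2/4h}\langle v,\varphi_{z'}\rangle$ is entire in $x'-i\xi'$, for any $v\in L^2$. By the composition law of the $U_{z'}$, for each $\zeta^0$ we can therefore write
$$
F(\zeta^0+\zeta)=e^{-h|\zeta|^2/4}\,e^{\pm ih\zeta^0\cdot\zeta^\perp/2}f(\zeta),
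$$
with $f$ entire in $\zeta_1-i\zeta_2$ or in its conjugate. We apply Cauchy's estimates to $f$ on the ball of radius $1/\mu(z)\in[1,h^{-1/2}]$, on which $|f|\le e^{1/4}|F(\zeta^0+\cdot)|$. Since $\sqrt h\le\mu$, we obtain
$$
|\partial^\alpha F(\zeta^0)|\le C_\alpha\big(\mu(z)\langle\zeta^0\rangle\big)^{|\alpha|}\operatorname*{mean}_{|\zeta|\le1/\mu(z)}|F(\zeta^0+\zeta)|.
$$
Insert this in \eqref{e:A1} and relabel $j^\perp$ as $j$. With another rapidly decaying sequence $\epsilon'_j$,
\begin{equation}\label{e:A2}
|\mathcal R_pu(z)|\le\langle z\rangle^k\mu(z)^2\sum_j\epsilon_j'\,e^{-c_*\omega(|j|)}\operatorname*{mean}_{|v|\le Ch/\mu(z)}|Tu(z+hj+v)|.
\end{equation}

\emph{Step 3: the weight.} If $|v|\le Ch/\mu(z)$, then $|v|\le C\mu(z)$. So $\mu\le C\mu(z)$ on the segment from $z$ to $z+v$, and $|\phi(z)-\phi(z+v)|\le CB$. By admissibility,
$$
e^{\phi(z)}\le C(2+|j|)^Be^{c_*\omega(|j|)}e^{\phi(z+hj+v)}.
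$$
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Then \eqref{e:A2} gives
$$
\mu(z)^{-2}\langle z\rangle^{-k}e^{\phi(z)}|\mathcal R_pu(z)|\le C\sum_j\epsilon_j'\,(2+|j|)^B\,\mathcal M(e^\phi Tu)(z+hj).
$$
The lemma follows, since $\mathcal M$ is bounded on $L^2$. \qed

\begin{thebibliography}{99}

\bibitem{Arn} V.~Arnaiz. Construction of quasimodes for non-selfadjoint operators via propagation of Hagedorn wave-packets. \emph{J. Spectr. Theory}, 12:745--812, 2022.

\bibitem{ABM} V.~Arnaiz, J.-F.~Bony, and L.~Michel. Semiclassical Schr\"odinger operators with purely imaginary potential. Preprint, arXiv:2607.07301, 2026.

\bibitem{AS} A.~Arnal and P.~Siegl. Generalised Airy operators. arXiv:2208.14389, 2022.

\bibitem{BM} W.~Bordeaux Montrieux. Estimation de r\'esolvante et construction de quasimode pr\`es du bord du pseudospectre. Preprint, arXiv:1301.3102, 2013.

\bibitem{CF} A.~C\'ordoba and C.~Fefferman. Wave packets and Fourier integral operators. \emph{Comm. Partial Differential Equations}, 3:979--1005, 1978.

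\bibitem{DSZ} N.~Dencker, J.~Sj\"ostrand, and M.~Zworski. Pseudospectra of semiclassical (pseudo-) differential operators. \emph{Comm. Pure Appl. Math.}, 57:384--415, 2004.

\bibitem{DS} M.~Dimassi and J.~Sj\"ostrand. \emph{Spectral asymptotics in the semi-classical limit}. Cambridge University Press, 1999.

\bibitem{HS} B.~Helffer and J.~Sj\"ostrand. Improving semigroup bounds with resolvent estimates. \emph{Integral Equations Operator Theory}, 93, 2021.

\bibitem{HLSZ2} M.~Hitrik, R.~Lascar, J.~Sj\"ostrand, and M.~Zerzeri. Semiclassical Gevrey operators and magnetic translations. \emph{J. Spectr. Theory}, 12:53--82, 2022.

\bibitem{HLSZ1} M.~Hitrik, R.~Lascar, J.~Sj\"ostrand, and M.~Zerzeri. Semiclassical Gevrey operators in the complex domain. \emph{Ann. Inst. Fourier}, 73:1269--1318, 2023.

\bibitem{Mal} S.~Malkov. Harmonic approximation and resolvent estimates for semiclassical non-self-adjoint operators. Preprint, arXiv:2601.17643, 2026.

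\bibitem{Mar} A.~Martinez. \emph{An introduction to semiclassical and microlocal analysis}. Springer, 2002.

\bibitem{NT} L.~Nirenberg and F.~Treves. On local solvability of linear partial differential equations. II. Sufficient conditions. \emph{Comm. Pure Appl. Math.}, 23:459--509, 1970.

\bibitem{Rou} M.~Rouleux. Absence of resonances for semiclassical Schr\"odinger operators with Gevrey coefficients. \emph{Hokkaido Math. J.}, 30:475--517, 2001.

\bibitem{Sj09} J.~Sj\"ostrand. Eigenvalue distribution for non-self-adjoint operators with small multiplicative random perturbations. \emph{Ann. Fac. Sci. Toulouse Math.}, 18:739--795, 2009.

\bibitem{Sj10} J.~Sj\"ostrand. Resolvent estimates for non-selfadjoint operators via semigroups. In \emph{Around the research of Vladimir Maz'ya. III}, pages 359--384. Springer, 2010.

\bibitem{Xi} H.~Xiong. Boundary spectral estimates for semiclassical Gevrey operators. \emph{J. Spectr. Theory}, 15:1503--1522, 2025.

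\end{thebibliography}

\end{document}
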